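\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\def\qed{\hfill$\square$\medskip}
\def\D{\mathcal D}
\def\A{\mathcal A}
\def\F{\mathcal F}

\begin{document}

\title{Quad-equations as B\"acklund transformations for Volterra and Toda type lattices: a complete list, with symmetries and first integrals of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We classify the analytic quad-equations which are B\"acklund transformations for the Volterra, modified Volterra and Toda lattices, without assuming polylinearity. There are two polylinear types and a third one which describes polygons inscribed in a conic. For two polylinear families with arbitrary $m$-dependent coefficients, we obtain an exact criterion of Darboux integrability. For the discrete dressing chain and its Volterra counterpart, we find all generalized symmetries of all orders in the $m$-direction. A nondegenerate symmetry of order $k$ exists if and only if the coefficients are $k$-periodic, as predicted by Garifullin, Habibullin and Yamilov. Without nondegeneracy, many aperiodic equations also have infinitely many symmetries.
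\end{abstract}

\section{Introduction}

This paper deals with nonautonomous quad-equations
\begin{equation}\label{quad}
u_{n+1,m+1}=F_{n,m}(u_{n+1,m},u_{n,m},u_{n,m+1}),\qquad n,m\in\mathbb Z,
\end{equation}
which are compatible with a lattice equation
\begin{equation}\label{nsym}
\frac{du_{n,m}}{dt_1}=P_{n,m}(u_{n,m})(u_{n+1,m}-u_{n-1,m}),\qquad P_{n+2,m}=P_{n,m}.
\end{equation}
Such a quad-equation is a chain of B\"acklund transformations for \eqref{nsym}. For fixed $m$, the integrable nonlinear lattices of this form found in \cite{ly97} are given by
\begin{equation}\label{intP}
P_n(u)=\alpha u^2+\beta_nu+\gamma_n,\qquad \beta_{n+2}=\beta_n,\quad \gamma_{n+2}=\gamma_n.
\end{equation}
They are the Volterra lattice, its modifications and the Toda lattice. The integrability of \eqref{quad} itself is tested by its first integrals and by its symmetries in the second direction,
\begin{equation}\label{msym}
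\frac{du_{n,m}}{dt_2}=\psi_{n,m}(u_{n,m-k},\dots,u_{n,m+k}).
\end{equation}

Garifullin and Yamilov \cite{gy} found all \emph{polylinear} equations \eqref{quad} compatible with five $m$-independent normal forms of \eqref{intP}. For $m$-dependent lattices they gave examples, which include the discrete dressing chain of \cite{ly09}:
\begin{equation}\label{dress}
(u_{n+1,m}+\delta_m)(u_{n,m}-\delta_m)=(u_{n+1,m+1}-\delta_{m+1})(u_{n,m+1}+\delta_{m+1}).
\end{equation}
They also gave a non-polylinear example for the Toda lattice. They selected integrable cases by means of symmetries \eqref{msym} with $k=1$, and checked the absence of first integrals up to order four.

Garifullin, Habibullin and Yamilov \cite{ghy} later argued that \eqref{dress} with $\delta_m\ne0$ has symmetries \eqref{msym} exactly when $\delta_m^2$ is periodic. They proved this for nondegenerate symmetries with $k\le2$, and showed how to construct hierarchies from the $L$--$A$ pair in the periodic case. The case $\delta_m^2=\beta^m$ was settled for $k\le3$ in \cite{gy19}. Second order symmetries of related periodic equations are given in \cite{x18}, and equations with first integrals of high order in \cite{gy19d}.

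We obtain three results.
\begin{itemize}
\item Theorem \ref{list} lists all analytic B\"acklund transformations of the form \eqref{quad} for the lattices \eqref{intP}. The two lattices which they relate may differ, and nothing is assumed about the dependence of $F_{n,m}$ on $n$. The theorem also shows that other nonlinear lattices \eqref{nsym} have no such transformations, apart from families of point maps.
\item Theorem \ref{integrals} describes the first integrals of all orders for two polylinear families of \cite{gy}. It implies that none of the three sine-Gordon type examples of that paper is Darboux integrable.
\item Theorem \ref{symm} gives all symmetries \eqref{msym}, for every $k$, of \eqref{dress} with arbitrary $\delta_m\neq0$ and of its Volterra counterpart. For nondegenerate symmetries of \eqref{dress} it proves the prediction of \cite{ghy} in all orders. For the other symmetries it gives the condition which replaces periodicity.
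\end{itemize}

Section \ref{sec_th} contains definitions and necessary conditions, and Section \ref{sec_bac} the classification. In Section \ref{sec_ric} we rewrite the two polylinear families as a Riccati equation over a commutative algebra. This form is applied to first integrals in Section \ref{sec_int} and to symmetries in Section \ref{sec_sym}.

\section{Theory}\label{sec_th}

All functions are complex analytic germs along a fixed solution of \eqref{quad}. The three partial derivatives of $F_{n,m}$ do not vanish there, and $P_{n,m}\not\equiv0$. Each calculation below involves finitely many sites and is made near a generic point. The resulting identities extend by analyticity.

A flow is a \emph{symmetry} of \eqref{quad}, or is \emph{compatible} with it, if the derivative of \eqref{quad} along the flow holds identically on solutions. As in \cite{ghy}, a symmetry \eqref{msym} is \emph{nondegenerate of order $k$} if $\psi_{n,m}$ depends on both $u_{n,m\pm k}$ for all $n,m$. \emph{First integrals} are functions
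\[
W_{n,m}(u_{n,m},\dots,u_{n,m+k_1}),\qquad V_{n,m}(u_{n,m},\dots,u_{n+k_2,m})
\]
such that $W_{n+1,m}=W_{n,m}$ and $V_{n,m+1}=V_{n,m}$ on solutions. The equation is \emph{Darboux integrable} if it has integrals of both kinds which are nonconstant for all $n,m$.

Compatibility with \eqref{nsym} is a separate condition for each $m$. We therefore put $u_n=u_{n,m}$, $v_n=u_{n,m+1}$, $z_n=(u_n,v_n)$ and study
\begin{gather}
\dot u_n=P_n(u_n)(u_{n+1}-u_{n-1}),\qquad \dot v_n=Q_n(v_n)(v_{n+1}-v_{n-1}),\label{pair}\\
v_{n+1}=F_n(u_{n+1},u_n,v_n),\label{bt}
\end{gather}
where $P_n,Q_n$ are two-periodic in $n$. We make the following assumption.

\medskip\noindent
(A) \emph{The functions $P_0,P_1$ are not both constant. Moreover, either $P_n$ has the form \eqref{intP}, or \eqref{bt} has no nonconstant first integral $W_n(z_n)$.}
\medskip

An equation with an integral $W_n(z_n)$ is just the one-parameter family of point maps $W_n(u_n,v_n)=\mathrm{const}$.

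\begin{Theorem}\label{struct}
Let \eqref{bt} be compatible with \eqref{pair}, and let {\rm(A)} hold. After a rescaling of $v$, equation \eqref{bt} has the parametric form
\begin{equation}\label{param}
v_n=C_nu_n+D_n,\qquad v_{n+1}=A_nu_{n+1}+B_n,\qquad A_nC_n=1.
\end{equation}
Here $A_n,B_n,C_n,D_n$ are functions of one parameter $w_n$, which can be expressed through $z_n$ as well as through $z_{n+1}$. Furthermore,
\begin{equation}\label{PQ}
P_n=\alpha_nu^2+\beta_nu+\gamma_n,\quad Q_n=\alpha_nv^2+\tilde\beta_nv+\tilde\gamma_n,\quad Q_n/P_n=A_{n-1}C_n,
\end{equation}
and for some constants $h_n$ the polynomials
\begin{equation}\label{E}
E_n(s,\rho)=\alpha_n\rho^2+(\tilde\beta_n-\beta_ns)\rho+\gamma_ns^2-h_ns+\tilde\gamma_n
\end{equation}
satisfy
\begin{equation}\label{factor}
E_n(s,v_n-su_n)=P_n(u_n)(s-A_{n-1})(s-C_n).
\end{equation}
\end{Theorem}

\paragraph{Proof.}
Let $A_n=\partial v_{n+1}/\partial u_{n+1}$ at fixed $z_n$, and let $C_n=\partial v_n/\partial u_n$ at fixed $z_{n+1}$. Differentiating the compatibility condition with respect to $u_{n+2}$ and $u_{n-1}$, we get the conditions of \cite{ly09,gy}:
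\begin{equation}\label{ratio}
Q_nA_n=P_nA_{n-1},\qquad Q_nC_{n-1}=P_nC_n.
\end{equation}
The first shows that $A_n$ does not depend on $u_{n+1}$, so it is a function of $z_n$. Its shift then shows that $A_n$ is also a function of $z_{n+1}$. The same holds for $C_n$, and hence for $B_n=v_{n+1}-A_nu_{n+1}$ and $D_n=v_n-C_nu_n$.

On the three-dimensional manifold \eqref{bt}, the planes $\langle du_n,dv_n\rangle$ and $\langle du_{n+1},dv_{n+1}\rangle$ meet in a line, which contains the differentials of all four functions. Also $u_{n+1}dA_n+dB_n=dv_{n+1}-A_ndu_{n+1}\neq0$. So the four functions depend on exactly one parameter $w_n$, and $u_n,w_n,u_{n+1}$ are coordinates on the manifold.

By \eqref{ratio}, $K=A_nC_n$ is a first integral. Suppose it is not constant. By (A), $P_n$ is then a polynomial of degree $d_n\le2$. Taking $w_n=K$, we get $A_{n-1}=C_n$, so that
\[
K=C_nC_{n+1},\qquad C_{n+1}Q_n(C_nu+D_n)=C_nP_n(u).
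\]
The leading coefficients show that $C_{n+1}C_n^{d_n-1}$ is constant. If $d_n=2$, then $K$ is constant. If $d_n=1$, then $C_{n+1}$ is constant, hence so are $C_{n+2}$ and $K$. Thus all $d_n=0$, contrary to (A). So $K$ is constant, and a rescaling of $v$ gives $K=1$.

Fix $n$ and regard $\sigma=A_{n-1}$ and $\tau=C_n$ as functions of $(u,v)=z_n$. Each is constant along the lines of which it is the slope. Hence
\[
\sigma_u+\sigma\sigma_v=0,\qquad \tau_u+\tau\tau_v=0,\qquad \sigma\tau=Q/P.
\]
For $H=P(\sigma+\tau)=Q(1/\sigma+1/\tau)$ this gives
\[
H_v=-P\,(\log\sigma\tau)_u=P'(u),\qquad H_u=Q\,(\log\sigma\tau)_v=Q'(v).
\]
Therefore $P''(u)=Q''(v)$, which proves \eqref{PQ}, and $H=2\alpha_nuv+\beta_nv+\tilde\beta_nu+h_n$. Both sides of \eqref{factor} equal $Ps^2-Hs+Q$. \qed

The polynomial $E_n$ has degree two, and the points $(C_n,D_n)$ and $(A_{n-1},B_{n-1})$ lie on the conic $E_n=0$. Differentiate \eqref{param} along the flow and use \eqref{ratio}. What remains of the compatibility condition is that the two relations
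\begin{align}
(C_n'u_n+D_n')\,\dot w_n&=Q_n\,[(A_n-C_{n-1})u_{n+1}+B_n-D_{n-1}],\label{E1}\\
(A_n'u_{n+1}+B_n')\,\dot w_n&=Q_{n+1}[(A_{n+1}-C_n)u_n+B_{n+1}-D_n]\label{E2}
\end{align}
give the same value of $\dot w_n$.

\section{B\"acklund transformations}\label{sec_bac}

We use as equivalences the two-periodic affine changes of $u_n$ and of $v_n$, the shift of $n$ and the scaling of time.

\begin{Theorem}\label{list}
Under assumption {\rm(A)}, equations \eqref{pair} and \eqref{bt} are compatible if and only if they are equivalent to one of the following.

{\rm I.} $P_n=u^2-a_n^2$ and $Q_n=v^2-b_n^2$, with arbitrary two-periodic $a_n,b_n$, and
\[
(u_{n+1}+a_{n+1})(u_n-a_n)=(v_{n+1}+b_{n+1})(v_n-b_n).
\]

{\rm II.} $P_n=u$, $Q_n=v$ and, for a constant $c$,
\[
v_nv_{n+1}=u_nu_{n+1}\ \ (n\text{ even}),\qquad v_n+v_{n+1}=u_n+u_{n+1}+c\ \ (n\text{ odd}).
\]

{\rm III.} $E=\alpha\rho^2+(\tilde\beta-\beta s)\rho+\gamma s^2-hs+\tilde\gamma$ is irreducible of degree two, $\kappa$ is a constant with $(\alpha,\kappa)\ne(0,0)$, and
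\begin{equation}\label{PQ3}
\begin{aligned}
P_0&=\alpha u^2+\beta u+\gamma,& Q_0&=\alpha v^2+\tilde\beta v+\tilde\gamma,\\
P_1&=\alpha u^2+\kappa\tilde\beta u+\kappa^2\tilde\gamma,& Q_1&=\alpha v^2+\kappa\beta v+\kappa^2\gamma.
\end{aligned}
\end{equation}
Let $\ell_n$ be the line $u_ns+\rho=v_n$ for even $n$ and the line $v_ns+\kappa\rho=u_n$ for odd $n$. The equation says that $\ell_{n-1}\cap\ell_n$ and $\ell_n\cap\ell_{n+1}$ are the two points at which $\ell_n$ meets the conic $E=0$.
\end{Theorem}

In all three cases both lattices have the form \eqref{intP}. Explicitly, type III is a branch of the equation
\begin{gather*}
\alpha Z^2+(\tilde\beta X-\beta Y)Z+\gamma Y^2-hXY+\tilde\gamma X^2=0,\\
X=v_j-\kappa u_n,\qquad Y=u_j-\kappa v_n,\qquad Z=v_nv_j-u_nu_j,
\end{gather*}
where $n$ is even and $j=n\pm1$. A nonzero $\kappa$ can be scaled to $1$, and then $Q_n=P_{n+1}$.

Type II, and type I with coefficients matched along a chain, occur in \cite{gy}. The Toda lattice admits only type III, which thus contains the square root example of \cite{gy}. For the Volterra lattice, type III reads $Z(X-Y)=hXY$ and is the classical composition of two Miura maps. Other multiquadratic quad-equations are studied in \cite{an,kol}. The main assertion of Theorem \ref{list} is that the list is complete. We prove it in the next two subsections.

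\subsection{Reducible conics}

Suppose that every $E_n$ is reducible. The curves $(C_n,D_n)$ and $(A_n,B_n)$ then lie on straight lines. So either $A_n$ and $C_n$ are constant, or
\[
C_n=\frac{v_n-b_n}{u_n-a_n},\qquad A_n=\frac{v_{n+1}-b'_{n+1}}{u_{n+1}-a'_{n+1}}
\]
with some constants $a_n,b_n,a'_{n+1},b'_{n+1}$. By \eqref{PQ}, $\deg P_n$ is the number of nonconstant functions among $C_{n-1},C_n$. This number is two-periodic and not always zero. Hence either all $C_n$ are nonconstant, or exactly every second one is.

In the first case $P_n=\alpha_n(u-a_n)(u-a_n')$ and $Q_n=\alpha_n(v-b_n)(v-b_n')$. The equation says that $U_n=(u_n-a_n)(u_{n+1}-a'_{n+1})$ equals the analogous expression in $v$. We have
\begin{gather*}
\dot U_n/U_n=\alpha_{n+1}U_{n+1}-\alpha_nU_{n-1}+R_n,\\
R_n=\alpha_n(u_n-a_n')(u_{n+1}-a_{n-1})-\alpha_{n+1}(u_{n+1}-a_{n+1})(u_n-a'_{n+2}).
\end{gather*}
So $R_n$ equals its analogue in $v$ and must be a function of $U_n$. In particular it is constant on the line $u_n=a_n$, that is,
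\[
\alpha_n(a_n-a_n')=\alpha_{n+1}(a_n-a'_{n+2}).
\]
The same relation holds for $b_n,b_n'$. Since the unordered pairs of roots are two-periodic, it follows that $a_n,a_n',b_n,b_n'$ are two-periodic. It also follows that $\alpha_0=\alpha_1$, unless $a_n=a_n'$ and $b_n=b_n'$ for all $n$. In that exceptional case $C_n^{(-1)^n}$ is a first integral, and $\alpha_0=\alpha_1$ by (A). Translations and a scaling of time lead to type I. Conversely, for type I we have $R_n=0$, which gives compatibility.

In the second case we may take $P_n=u$, $Q_n=v$, and $v_nv_{n+1}=Ku_nu_{n+1}$ for even $n$, where $K=A_nC_n$ is a constant. The logarithmic derivative gives $S_{n+1}=S_{n-1}$, where $S_j=v_j+v_{j+1}-u_j-u_{j+1}$. Differentiating with respect to $u_{n+2}$ and $u_{n-1}$, we find $A_j=C_j=1$ for odd $j$. Hence $K=1$, and $S_j=B_j+D_j$ depends on $w_j$ only. So $S_{n-1}$ is a function of $v_n-u_n=(C_n-1)u_n$, while $S_{n+1}$ is a function of $v_{n+1}-u_{n+1}=(A_n-1)u_{n+1}$. These arguments are independent, so both functions equal one constant. This is type II. It is compatible because the products and the sums satisfy the Toda equations, which admit the addition of a constant to all the sums.

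\subsection{Irreducible conics}

Suppose now that some $E_n$ is irreducible, say $E=E_0$. Then $C_0$ and $A_{-1}$ are distinct and nonconstant, and $E_\rho$ does not vanish identically on the conic.

\emph{Step 1.} At any site, \eqref{PQ} gives $Q_n(A_n-C_{n-1})=P_n(A_{n-1}-C_n)$. If $C_n$ is nonconstant, we take it as $w_n$. Differentiate \eqref{factor} at $s=C_n$ and use $E_{n,s}+E_{n,\rho}D_n'=0$. This yields $P_n(A_{n-1}-C_n)=E_{n,\rho}\,(u_n+D_n')$. The same argument applies to $A_{n-1}$, with the opposite sign. So \eqref{E1} and \eqref{E2} give
\begin{equation}\label{dots}
\dot C_n=E_{n,\rho}(C_n,D_n)\,u_{n+1}+\dots,\quad
\dot A_{n-1}=-E_{n,\rho}(A_{n-1},B_{n-1})\,u_{n-1}+\dots,
\end{equation}
where the dots denote functions of $z_n$.

For $n=0$, define functions $\xi,\eta$ of $z_0$ by
\begin{equation}\label{xi}
\eta=A_0\xi+B_0=C_{-1}\xi+D_{-1}.
\end{equation}
The full form of \eqref{dots} is then
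\begin{equation}\label{dotC}
\dot C_0=E_\rho(C_0,D_0)(u_1-\xi),\qquad \dot A_{-1}=-E_\rho(A_{-1},B_{-1})(u_{-1}-\xi).
\end{equation}

\emph{Step 2: $\xi=\kappa v_0+c_1$ and $\eta=\kappa u_0+c_2$ with constants $\kappa,c_1,c_2$.}
By \eqref{E2}, $\dot w_0$ is affine in $u_0$ for fixed $w_0,u_1$. By \eqref{E1}, $\dot w_{-1}$ is affine in $u_0$ for fixed $w_{-1},u_{-1}$. So $\xi$, and with it $\eta$, is affine along the lines $w_0=\mathrm{const}$ and $w_{-1}=\mathrm{const}$ of the plane $(u,v)=z_0$. By \eqref{xi}, $d\xi=s\,d\eta$ along any such line of slope $s$.

These lines are tangent to the smooth conic dual to $E=0$. Parametrize it rationally by $t$. In suitable homogeneous coordinates, the tangents $t_1$ and $t_2$ meet at $(1:t_1+t_2:t_1t_2)$. Hence there is $N(t_1,t_2)$ such that $N,Nu,Nv$ form a basis of the span of $1,t_1+t_2,t_1t_2$. A function is affine along both families exactly when its product with $N$ is affine in each of $t_1,t_2$. Therefore
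\[
\xi=\xi^0+c\,\theta,\qquad \eta=\eta^0+c'\theta,\qquad \theta=(t_1-t_2)/N,
\]
where $\xi^0,\eta^0$ are affine in $u,v$. If $d\theta/du=\vartheta(t)$ along the line $t_1=t$, then $d\theta/du=-\vartheta(t)$ along the line $t_2=t$. Here $\vartheta\not\equiv0$, because $\theta$ vanishes at the point of tangency but not on the whole line. The relation $d\xi=s\,d\eta$ on the two families becomes
\[
s(\eta^0_u+s\eta^0_v)-\xi^0_u-s\xi^0_v=\pm(c-c's)\,\vartheta(t),\qquad s=s(t).
\]
Both identities are rational in $t$, so both hold for all $t$, and each side vanishes. Thus $c=c'=0$, $\xi_u=\eta_v=0$ and $\xi_v=\eta_u$, as claimed.

We translate the odd variables so that $c_1=c_2=0$. Then \eqref{xi} says that $(C_0,D_0)\in\ell_0\cap\ell_1$ and $(A_{-1},B_{-1})\in\ell_{-1}\cap\ell_0$.

\emph{Step 3: the site $n=1$.} Write $C,D$ for $C_0,D_0$, evaluate $E_s,E_\rho$ at this point, and put $\Lambda=E_\rho v_1-\kappa E_s$. We have
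\[
u_1=Cv_1+\kappa D,\qquad A_0'u_1+B_0'=-\frac{\Lambda}{CE_\rho},\qquad \dot C=CE_\rho\,(v_1-\kappa u_0).
\]
Comparing powers of $u_0$, we see that \eqref{E2} is equivalent to
\begin{equation}\label{second}
A_1=C+\kappa\Lambda/Q_1,\qquad B_1=D-v_1\Lambda/Q_1.
\end{equation}
Since $CQ_1A_1=P_1$ by \eqref{ratio}, this implies
\begin{equation}\label{ident}
P_1(Cv_1+\kappa D)-C^2Q_1(v_1)=\kappa C\Lambda.
\end{equation}
The polynomials $P_1,Q_1$ of \eqref{PQ3} satisfy \eqref{ident}, because $E(C,D)=0$. So the deviations $\delta P,\delta Q$ from them satisfy $\delta P(Cv+\kappa D)=C^2\delta Q(v)$.

Suppose the deviations are nonzero. Their degree is then two. If $v_*$ is a root of $\delta Q$, then $Cv_*+\kappa D$ is constant on the conic, so $\kappa=v_*=0$. Thus $Q_1=\alpha_1v^2$ with $\alpha_1\ne\alpha$, and
\[
A_1=C,\qquad B_1=D-E_\rho/\alpha_1,\qquad \dot A_1=E_\rho u_1.
\]
By periodicity $E_2-E_0=(h_0-h_2)s$. The second formula \eqref{dots} with $n=2$ therefore gives $E_\rho=-E_\rho(1-2\alpha/\alpha_1)$, that is, $\alpha_1=\alpha$. This contradiction proves \eqref{PQ3}.

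\emph{Step 4: induction.} We have $E(C+\kappa e,D-v_1e)=-e\Lambda+e^2Q_1(v_1)$ for any $e$. So \eqref{second} says that $(A_1,B_1)$ is the second point of $\ell_1$ on the conic. As it also lies on $E_2=0$, we get $E_2=E$. Step 2 at $n=2$ provides constants $\kappa',c_1',c_2'$, and \eqref{xi} gives $A_1D_1=-\kappa'B_1+c_2'A_1-c_1'$. On the other hand $A_1D_1=-\kappa B_1$, since $(A_1,B_1)\in\ell_1$. An arc of the conic lies on no line, so $\kappa'=\kappa$ and $c_1'=c_2'=0$. Induction and the reflection $n\to-n$, with time reversed, lead to type III.

Conversely, take an equation of type III. It has the form \eqref{param} with $(C_0,D_0)=\ell_0\cap\ell_1$, $(A_1,B_1)=\ell_1\cap\ell_2$, and so on. Relations \eqref{ratio} hold at even sites by Vieta's formula for $E(s,v_n-su_n)$, and at odd sites by \eqref{second} and \eqref{ident}. For $n=0$, relation \eqref{E1} is the first formula \eqref{dotC} with $\xi=\kappa v_0$, and \eqref{E2} then reduces to \eqref{second}. Shifts and the reflection cover the other $n$. Theorem \ref{list} is proved. \qed

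\section{Riccati form of the polylinear chains}\label{sec_ric}

From now on we study the equations
\begin{equation}\label{chain}
\Phi_n^{\omega_m}(u_{n,m},u_{n+1,m};\lambda_m)=\Phi_n^{\omega_m}(u_{n,m+1},u_{n+1,m+1};\lambda_{m+1}),
\end{equation}
with arbitrary sequences $\omega_m=\pm1$ and $\lambda_m$. There are two cases, to each of which we attach polynomials $p,q$:
\begin{align*}
\text{(V)}\quad&\Phi_n^\omega(x,y;\lambda)=\begin{cases}xy,&\omega(-1)^n=1,\\ x+y+\lambda,&\omega(-1)^n=-1,\end{cases}&&p(x)=x,&&q(\lambda)=1;\\
\text{(D)}\quad&\Phi_n^\omega(x,y;\lambda)=(x-\omega)(y+\omega)/\lambda,\quad\lambda_m\ne0,&&p(x)=1-x^2,&&q(\lambda)=\lambda.
\end{align*}
Case (V) is the general polylinear equation of \cite[Theorem 3]{gy} for the Volterra lattice, with $k_m=\lambda_{m+1}-\lambda_m$. Case (D) is a rescaling of the generalized dressing chain of \cite[Section 4]{gy} with nonzero coefficients. In particular, the substitution $u_{n,m}\to(-1)^m\delta_mu_{n,m}$ turns \eqref{dress} into case (D) with $\omega_m=(-1)^m$ and $\lambda_m=\delta_m^{-2}$.

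We write $x_m=u_{n,m}$ and $y_m=u_{n+1,m}$. Except in $p'$, a prime now denotes the shift $n\to n+1$. The row $m$ is called \emph{crossing} if $\omega_m=-\omega_{m-1}$ and \emph{reflecting} otherwise. Consider the discrete Riccati equations with a spectral parameter $\lambda$,
\[
(\mathrm R_m)\qquad \Phi_n^{\omega_{m-1}}(r,r';\lambda)=\phi_m,\qquad \phi_m=\Phi_n^{\omega_{m-1}}(x_m,y_m;\lambda_m),
\]
and the M\"obius involutions
\begin{equation}\label{darb}
\D_m(r)=x_m+\frac{(\lambda-\lambda_m)\,p(x_m)}{q(\lambda_m)(r-x_m)}.
\end{equation}
For a reflecting row, $(\mathrm R_m)$ and $(\mathrm R_{m+1})$ coincide. For a crossing row they are related by the usual Darboux transformation, cf.\ \cite{sz}.

\begin{Lemma}\label{lemD}
If the row $m$ is crossing, the map $(r,r')\mapsto(\D_mr,\D_m'r')$ interchanges the solutions of $(\mathrm R_m)$ and $(\mathrm R_{m+1})$.
\end{Lemma}

\paragraph{Proof.}
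We drop the index of $x_m,y_m,\D_m$. In case (V), let $rr'=xy$ and $\theta=r/x$. Then
\[
\D r+\D'r'=x+y+(\lambda-\lambda_m)\Bigl(\frac1{\theta-1}+\frac{\theta}{1-\theta}\Bigr)=x+y+\lambda_m-\lambda.
\]
In case (D), put $e=\lambda/\lambda_m$, $r-\omega=\theta(x-\omega)$ and $r'+\omega=e(y+\omega)/\theta$. Then
\[
\frac{\D r+\omega}{x+\omega}=\frac{\theta-e}{\theta-1},\qquad \frac{\D'r'-\omega}{y-\omega}=e\,\frac{\theta-1}{\theta-e},
\]
and the product is $e$. The converse statements follow because the maps are involutions. \qed

Take a finite strip of rows and renumber them as $1,\dots,N$. Put
\[
\Pi_l=\prod_{1\le j<l}(\lambda-\lambda_j),\qquad \A=\mathbb C[\lambda]/(\Pi_{N+1}).
\]
For generic $x_j$, compositions of the maps \eqref{darb} are regular at all points $\lambda_j$ of the strip. Divisibility and congruences always refer to these points. We shall often use the fact that
\begin{equation}\label{gain}
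\D_i(a)-\D_i(b)=(\lambda-\lambda_i)(a-b)\cdot(\text{a unit}).
\end{equation}

Let $r^{(j)}(\lambda)$ be obtained by applying to $x_j$ the maps $\D_i$ of all crossing rows $i<j$ of the strip, in decreasing order of $i$. This is a continued fraction of Thiele type. Let $d_j$ be the number of these rows with $\lambda_i=\lambda_j$, and consider the jet of $r^{(j)}$ modulo $(\lambda-\lambda_j)^{d_j+1}$. By \eqref{gain}, its top coefficient $\rho_j(x_1,\dots,x_j)$ depends essentially on $x_j$. Its lower coefficients are the $\rho_i$ of the crossing rows $i<j$ with $\lambda_i=\lambda_j$. So $\rho_1,\dots,\rho_N$ are coordinates on a column of the strip.

The pair $(x_j,y_j)$ solves $(\mathrm R_j)$ modulo $\lambda-\lambda_j$. By Lemma \ref{lemD} and \eqref{gain}, each jet therefore solves $(\mathrm R_1)$. Thus \emph{the shift of $n$ acts on all the jets by one M\"obius map $(\mathrm R_1)$ with coefficients in $\A$}. The parameter $\phi_1$ of this map is an independent variable, which replaces $y_1$.

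The Lie algebra $\mathfrak g=\{(a+br+cr^2)\partial_r:\ a,b,c\in\A\}$ acts on the jets, and so on the column. The next lemma is a version of the characteristic algebra method of Habibullin \cite{h05}.

\begin{Lemma}\label{lemg}
Let $W_n$ be functions on the columns, or tensor fields on bundles invariant under the M\"obius maps. Suppose that $(\mathrm R_1)$ carries $W_n$ into $W_{n+1}$ for all $n$ and $\phi_1$. Then $\mathfrak g$ annihilates every $W_n$.
\end{Lemma}

\paragraph{Proof.}
The annihilator $\mathfrak h_n\subset\mathfrak g$ of $W_n$ is a subalgebra, and $(\mathrm R_1)$ carries it onto $\mathfrak h_{n+1}$. Varying $\phi_1$ with $r'$ fixed gives an element of $\mathfrak h_n$. Varying it with $r$ fixed gives an element of $\mathfrak h_{n+1}$.

In case (V), each site belongs to one additive and one multiplicative equation. Hence all $\mathfrak h_n$ contain $\partial_r$ and $r\partial_r$. Transporting these fields from the two neighbouring sites, we obtain $r^2\partial_r$ and $\lambda\partial_r$. Together they generate $\mathfrak g$.

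In case (D), all $\mathfrak h_n$ contain $(r\pm1)\partial_r$, and so $\partial_r$. Transport gives $\lambda^{-1}(r-\omega_0)^2\partial_r$. Commutators then give $\lambda^{-j}(r-\omega_0)^i\partial_r$ for $i=0,1,2$ and $j\ge1$. The powers $\lambda^{-j}$ span $\A$, since $\lambda$ is an invertible generator of this finite-dimensional algebra. \qed

\section{First integrals}\label{sec_int}

For a value $\mu$, list the rows of the strip with $\lambda_m=\mu$ and delete the first and the last of them. Let $\nu_\mu$ be the number of reflecting rows which remain.

\begin{Theorem}\label{integrals}
{\rm(a)} The number of functionally independent first integrals $W$ of \eqref{chain} which depend only on the rows of a given strip is $\sum_\mu\max(\nu_\mu-1,0)$.

{\rm(b)} A nonconstant first integral $V$ of some order exists if and only if $\omega_m$ is constant.
\end{Theorem}

\paragraph{Proof.}
(a) By Lemma \ref{lemg}, an integral is an invariant of $\mathfrak g$. Both $\mathfrak g$ and the coordinates split according to the values $\mu$, so we fix $\mu$. Let $j$ be the last row with this value and put $r=r^{(j)}$. For a reflecting row $i<j$ with $\lambda_i=\mu$, write
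\[
r^{(i)}-r=\zeta_i^{-1}(\lambda-\mu)^{d_i}+\dots
\]
The jet of $r$ and the $\zeta_i$ are coordinates. For a M\"obius map $M$ we have
\[
\frac1{M(r^{(i)})-M(r)}=\frac{k_1}{r^{(i)}-r}+k_2,
\]
where $k_1,k_2$ do not depend on $i$, and $M(r),k_1,k_2$ can be varied independently. So $\zeta_i\mapsto k_1(\mu)\zeta_i+k_2(\mu)$ if $d_i=0$, and $\zeta_i\mapsto k_1(\mu)\zeta_i$ if $d_i>0$.

If $j$ is the only row with the value $\mu$, there are no $\zeta_i$. Otherwise look at the first such row. If it is crossing, there are $\nu_\mu$ variables $\zeta_i$ and only $k_1$ acts. If it is reflecting, there are $\nu_\mu+1$ variables and both $k_1,k_2$ act. In each case we get $\max(\nu_\mu-1,0)$ invariants, which are ratios of the $\zeta_i$ or of their differences. They are integrals, because the shift is a M\"obius map.

(b) If $\omega_m$ is constant, $\Phi$ itself is an integral. Suppose that some row $m$ is crossing. Since $V_{n,m}=V_{n,m\pm1}$, the function $V_{n,m}$ can be expressed through the shifts $\phi_m,\phi_m',\dots$ alone, and also through $\phi_{m+1},\phi'_{m+1},\dots$ alone.

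Each of $(\mathrm R_m)$ and $(\mathrm R_{m+1})$ has a distinguished formal solution, determined by its own coefficients $\phi,\phi',\dots$ In case (D) it is the unique solution with $r=\omega+O(\lambda)$ at all sites, where $\omega$ is the sign in the equation. In case (V) it is the unique solution with $r=O(1/\lambda)$ at the sites where the equation reads $rr'=\phi$. At the other sites $r=-\lambda+O(1)$. Explicitly,
\[
r=\omega+\cfrac{\lambda\phi}{2\omega+\cfrac{\lambda\phi'}{2\omega+\dotsb}}\qquad\text{or}\qquad
r=\cfrac{\phi}{\phi'-\lambda-\cfrac{\phi''}{\phi'''-\lambda-\dotsb}}.
\]
By Lemma \ref{lemD}, $\D_m$ interchanges the two distinguished solutions. Indeed, $\D_m(\omega)=-\omega$ at $\lambda=0$ in case (D), and $\D_m(-\lambda+O(1))=O(1/\lambda)$ in case (V).

Let $r$ be one of these two solutions which has the displayed form at the site $n$. Expand it in powers of $\tau=q(\lambda)/(\lambda-\lambda_m)$. The coefficients of $\tau,\tau^2,\dots$ are related to $\phi,\phi',\dots$ by an invertible triangular change, so $V_{n,m}$ is a function of them. It does not change if we vary $x_m$ with the coefficients of the other Riccati equation fixed. In this variation $\D_mr$ is fixed, and \eqref{darb} gives
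\[
p(x_m)\,\frac{dr}{dx_m}=p(r)+\tau(r-x_m)^2.
\]
The variable $x_m$ is independent of the coefficients of $r$. So $V_{n,m}$ is annihilated by $\tau\partial_r$ and $\tau r\partial_r$, and hence by their commutators $\tau^j\partial_r$, $j\ge1$. It is therefore constant, and so is $V$ in every other row. \qed

\begin{Corollary}\label{corD}
Equation \eqref{chain} is Darboux integrable if and only if $\omega_m$ is constant and, for some $k$, any $k+1$ consecutive numbers $\lambda_m$ include four equal ones. If $\omega_m=(-1)^m$, it has no nonconstant first integral of any order in either direction.
\end{Corollary}

The sine-Gordon type equation of \cite[Section 5.1]{gy} is case (V) with $\omega_m=(-1)^m$ and $\lambda_m=0$. The two examples of this type in \cite[Section 6]{gy} are obtained from it by two-point substitutions along a column and along a row, respectively. An integral $W$ of the first, or $V$ of the second, would pull back to an integral of that equation. Hence none of the three is Darboux integrable.

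\section{Generalized symmetries in the second direction}\label{sec_sym}

In this section $\omega_m=(-1)^m$, the $\lambda_m$ are arbitrary, and $k\ge1$ is fixed. Put
\[
\pi_m=(\lambda-\lambda_m)(\lambda-\lambda_{m+1})\cdots(\lambda-\lambda_{m+k-1}).
\]
Let $\F_m$ be the space of rational functions $f(\lambda)$ such that $f(\infty)=0$ and both $f\pi_m$ and $f\pi_{m-k}$ are polynomials. Define
\[
r_m^+=\D_m\D_{m+1}\cdots,\qquad r_m^-=\D_{m-1}\D_{m-2}\cdots,\qquad G_m=\frac1{r_m^+-r_m^-}.
\]
Each continued fraction is terminated by a generic value after at least $k$ maps. When several $m$ are involved we use common terminations, so that $r_m^\pm=\D_mr_{m+1}^\pm$.

Let $\langle f,G\rangle$ denote the sum of the residues of $fG$ at the poles of $f$. If $f\in\F_m$, then by \eqref{gain} the function $\langle f,G_m\rangle$ does not depend on the terminations. It depends only on $x_{m-k},\dots,x_{m+k-1}$.

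\begin{Theorem}\label{symm}
The symmetries \eqref{msym} of equation \eqref{chain} with $\omega_m=(-1)^m$ are exactly the flows
\begin{equation}\label{flow}
\frac{dx_m}{dt_2}=ax_m+p(x_m)\bigl(\langle f_m,G_m\rangle+\langle f_{m+1},G_{m+1}\rangle\bigr),
\end{equation}
where
\begin{equation}\label{jump}
f_m\in\F_m,\qquad f_{m+1}-f_m=\frac{c-a\lambda_m}{\lambda-\lambda_m}.
\end{equation}
Here $a,c$ are constants, and $a=0$ in case {\rm(D)}. The symmetry determines $a$, $c$ and all $f_m$ uniquely.
\end{Theorem}

The function $G_m$ plays the part of a squared eigenfunction. Producing symmetries by expansion at the points $\lambda_m$ is the idea of \cite{hy13,ghy}; see \cite{adler} for the related negative flows. The main work below is to show that there are no other symmetries.

\subsection{Construction}

As in \cite{ttx}, we call a flow an \emph{extended symmetry} if it preserves \eqref{chain} when the parameters move with some constant velocities $\dot\lambda_m$. A sequence $f_m\in\F_m$ is \emph{admissible} if $f_{m+1}-f_m=c_m/(\lambda-\lambda_m)$ for some constants $c_m$. For such a sequence put
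\[
g_m=\langle f_m,G_m\rangle,\qquad \psi_m^f=p(x_m)(g_m+g_{m+1}).
\]

\begin{Lemma}\label{lemflow}
The flow $\dot x_m=\psi_m^f$ is an extended symmetry with $\dot\lambda_m=c_mq(\lambda_m)$.
\end{Lemma}

\paragraph{Proof.}
Put $S_m=\frac12(r_m^++r_m^-)G_m$ and $s_m=\langle f_m,S_m\rangle$. For any $x$ we have
\[
S_m-xG_m=\frac12\,\frac{\theta+1}{\theta-1},\qquad \theta=\frac{r_m^+-x}{r_m^--x}.
\]
This expression changes sign when $\theta$ is inverted. By \eqref{darb}, the product $(r_m^\pm-x_m)(r_{m+1}^\pm-x_m)$ is the same for both signs. Hence
\begin{equation}\label{SG}
S_m+S_{m+1}=x_m(G_m+G_{m+1}).
\end{equation}
At $\lambda=\lambda_m$ we have $r_{m+1}^-=x_m$, so $S_{m+1}-x_mG_{m+1}=1/2$ there. It follows that
\begin{equation}\label{sg}
s_m+s_{m+1}=x_m(g_m+g_{m+1})+c_m/2.
\end{equation}

By Lemma \ref{lemD}, the terminations at the site $n+1$ can be chosen so that $r_i^\pm$ solve $(\mathrm R_i)$ exactly. Let $\{i,j\}=\{m,m+1\}$.

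In case (V), let $(\mathrm R_i)$ be the multiplicative equation and $(\mathrm R_j)$ the additive one. Then $S_i+S_i'=0$ and $G_j+G_j'=0$. Using \eqref{sg}, we find
\[
\frac{d}{dt}\log(x_my_m)=g_i+g_i',\qquad \frac d{dt}(x_m+y_m+\lambda_m)=s_j+s_j'.
\]

In case (D), let $\omega$ be the sign in $(\mathrm R_i)$. Then $S_i+S_i'=\omega(G_i-G_i')$, and the same holds for $j$ with $-\omega$. Using \eqref{sg}, we find
\begin{align*}
\frac d{dt}\log\frac{(x_m-\omega)(y_m+\omega)}{\lambda_m}
&=-(x_m+\omega)(g_i+g_j)-(y_m-\omega)(g_i'+g_j')-c_m\\
&=-2\omega(g_i-g_i').
\end{align*}

In both cases, the derivative of $\phi_l$ is the same whether it is computed from the row $l-1$ or from the row $l$. So \eqref{chain} is preserved. \qed

The motion $\dot\lambda_m=c\,q(\lambda_m)$ does not change equation \eqref{chain}. In case (V), the scaling $\dot x_m=ax_m$, $\dot\lambda_m=a\lambda_m$ is also an extended symmetry. Hence all the flows \eqref{flow}, \eqref{jump} are symmetries.

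\subsection{Completeness}

For a flow \eqref{msym} and an integer $l$, consider the block
\[
J_l=\bigl(\partial\psi_{n,m}/\partial x_j\bigr)_{m<l\le j}
\]
of its Jacobi matrix. Take a strip which contains the rows $l-2k-1,\dots,l+2k$, and renumber as in Section \ref{sec_ric}. All rows are crossing, so the jets combine into the single coordinate $r=r^{(N)}\in\A$. The derivative $\partial r/\partial x_j$ is divisible by $\Pi_j$. By a count of dimensions, the vectors $\partial/\partial x_j$ with $j\ge l$ span the ideal $I_l=\Pi_l\A$. Thus $J_l$ is a field of linear maps $I_l\to\A/I_l$.

\begin{Lemma}\label{lemblock}
{\rm(a)} For any symmetry \eqref{msym}, $J_l$ is the multiplication by a unique function $\hat f_l\in\F_l$. This function does not depend on $n$, on the point or on the strip, and the sequence $\hat f_l$ is admissible.

{\rm(b)} For the flow $\psi^f$, the block $J_l$ is the multiplication by $qf_l$.
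\end{Lemma}

\paragraph{Proof.}
(a) A vector of $I_l$ and its image under $(\mathrm R_1)$ form a variation $\delta$ of the solution which vanishes on the rows $m<l$. Apply $\delta$ to the symmetry condition on those rows. We see that $(\delta\psi_{n,m},\delta\psi_{n+1,m})_{m<l}$ solves the linearized equation. This solution vanishes for $m=1$, so it does not change $\phi_1$. Hence $(\mathrm R_1)$ carries the block at $n$ into the block at $n+1$, and Lemma \ref{lemg} applies.

Invariance under the fields $b\,\partial_r$, $b\in\A$, shows that $J_l$ is constant. Invariance under the fields $br\partial_r$ shows that it is $\A$-linear. The differential of $(\mathrm R_1)$ is the multiplication by a unit of $\A$, so $J_l$ does not depend on $n$.

Write $J_l(\Pi_l)=\hat f_l\Pi_l$ as a polynomial of degree less than $\deg\Pi_l$. Since the order of the symmetry is at most $k$, the map $J_l$ kills $I_{l+k}$ and takes values in $I_{l-k}/I_l$. This means that $\hat f_l\in\F_l$.

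Adding a row at the top of the strip does not affect $\hat f_l$. Adding a row $0$ at the bottom multiplies all the variations involved by $\lambda-\lambda_0$ times a unit, which does not affect $\hat f_l$ either. Finally, $J_l$ and $J_{l+1}$ induce the same map $I_{l+1}\to\A/I_l$. So $(\hat f_{l+1}-\hat f_l)(\lambda-\lambda_l)$ is a polynomial, and hence a constant.

(b) Terminate the fractions $r^+$ by $r_N^+=x_N$. Let $\delta$ be a variation of the $x_j$ with $j\ge l$, and put $\gamma_m=\delta G_m=-G_m^2\,\delta r_m^+$ for $m\le l$. By \eqref{gain}, $\gamma_m$ is divisible by $\Pi_l/\Pi_m$. So $\langle f_m,\gamma_m\rangle=\langle f_l,\gamma_m\rangle$, and
\[
\delta\psi_m^f=p(x_m)\langle f_l,\gamma_m+\gamma_{m+1}\rangle,\qquad m<l.
\]
Since $S_m=r_m^-G_m+1/2$, the variation of \eqref{SG} gives
\begin{equation}\label{gam}
\gamma_m(r_m^--x_m)+\gamma_{m+1}(r_{m+1}^--x_m)=0,\qquad m<l.
\end{equation}

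Take a second spectral parameter $\nu$, and put $R_m=r_m^+(\nu)$ and
\[
\Theta_m=\gamma_m\Bigl[p(R_m)+\frac{q(\nu)}{\nu-\lambda}(R_m-r_m^-)^2\Bigr].
\]
For fixed $m<l$ write $X=R_m-x_m$, $Y=R_{m+1}-x_m$ and $Z=(\gamma_mX+\gamma_{m+1}Y)/(\nu-\lambda_m)$, and evaluate $p,p'$ at $x_m$. Formulas \eqref{darb} and \eqref{gam} give
\begin{gather*}
\frac{\gamma_m(R_m-r_m^-)^2}X+\frac{\gamma_{m+1}(R_{m+1}-r_{m+1}^-)^2}Y=(\nu-\lambda)Z,\\
\frac{\gamma_mp(R_m)}X+\frac{\gamma_{m+1}p(R_{m+1})}Y=(\gamma_m+\gamma_{m+1})\Bigl(\frac pX+\frac pY+p'\Bigr)-q(\nu)Z.
\end{gather*}
Therefore $\Theta_m/X+\Theta_{m+1}/Y=(\gamma_m+\gamma_{m+1})(p/X+p/Y+p')$. This says that the variations $\Theta_m$, $\Theta_{m+1}$, $p\,(\gamma_m+\gamma_{m+1})$ of $R_m$, $R_{m+1}$, $x_m$ preserve the relation $XY=(\nu-\lambda_m)p/q(\lambda_m)$. We combine these relations for $m=1,\dots,l-1$ and take residues in $\lambda$:
\begin{equation}\label{tele}
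\langle f_l,\Theta_1\rangle=\sum_{m<l}\frac{\partial R_1}{\partial x_m}\,\delta\psi_m^f+\frac{\partial R_1}{\partial R_l}\,\langle f_l,\Theta_l\rangle.
\end{equation}

The left side is zero, because $\gamma_1$ is divisible by $\Pi_l$. Since $\langle f_l,1/(\nu-\lambda)\rangle=f_l(\nu)$, the function $\langle f_l,\Theta_l\rangle$ of $\nu$ has the same principal parts at the points $\lambda_j$ as $qf_l\gamma_l(r_l^+-r_l^-)^2=-qf_l\,\delta R_l$. The factor $\partial R_1/\partial R_l$ is divisible by $\Pi_l(\nu)$. So the sum in \eqref{tele} equals $qf_l\,\delta R_1$ modulo $\Pi_l(\nu)$, which is the assertion. \qed

\begin{Lemma}\label{lemtri}
Let $\chi_{n,m}(x_{m-k},\dots,x_m)$ be an extended symmetry. Then $\chi_{n,m}=ax_m$ and $\dot\lambda_m=a\lambda_m-c\,q(\lambda_m)$ for some constants $a,c$, with $a=0$ in case {\rm(D)}.
\end{Lemma}

\paragraph{Proof.}
\emph{Step 1: $\chi_{n,m}$ is at most quadratic in $x_m$.} For fixed lower rows, $y_m=M(x_m)$ is a M\"obius map. The time derivatives of its coefficients do not depend on $x_m$. So the fields $M_*(\chi_{n,m}\partial_{x_m})$ and $\chi_{n+1,m}\partial_{y_m}$ differ by a field quadratic in $y_m$. Under M\"obius maps, the third derivative of a vector field transforms as a quadratic differential. Hence Lemma \ref{lemg} applies to the tensor $(\partial^3\chi_{n,m}/\partial x_m^3)\,dx_m^2$ on the line $I_N$, in a long strip with top row $m=N$. Invariance under translations makes this tensor constant, and invariance under $r\partial_r$ makes it zero.

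\emph{Step 2: $\chi_{n,m}$ depends on $x_m$ only.} Suppose that some $\chi_{n,m}$ depends on $x_j$ with $j<m$. Fix this $j$, and take the largest $m$ for which some $\chi_{n,m}$ depends on a row $\le j$. Let $\delta$ be any variation of the solution which vanishes on the rows above $j$. Its values on the rows $\le j$ of one column are arbitrary.

Apply $\delta$ to the symmetry condition between the rows $m$ and $m+1$. With $\omega=\omega_m$ we obtain
\[
\Phi^\omega_x\,\delta\chi_{n,m}+\Phi^\omega_y\,\delta\chi_{n+1,m}=0.
\]
In both cases (V) and (D),
\[
\frac{dM}{dx}=-\frac{\Phi_x^{-\omega}}{\Phi_y^{-\omega}},\qquad
\frac{\Phi^\omega_x\Phi_x^{-\omega}}{\Phi^\omega_y\Phi_y^{-\omega}}=\frac{p(y)}{p(x)}.
\]
So the maps $M$ carry the rational forms $\delta\chi_{n,m}\,dx_m/p(x_m)$ for successive $n$ into one another.

By Step 1, the poles of these forms lie in the set $\{\infty\}\cup p^{-1}(0)$. For generic lower rows, every point leaves this set after at most four shifts. In case (D) the orbit is $-\omega\mapsto\infty\mapsto\omega\mapsto$ a generic point. In case (V), a multiplicative step interchanges $0$ and $\infty$, while an additive step fixes $\infty$ and sends $0$ to a generic point. Hence the forms have no poles on the Riemann sphere and must vanish. This contradicts the choice of $m$.

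\emph{Step 3.} Now the time derivative of $\Phi^{\pm}_n(x_m,y_m;\lambda_m)$ equals an expression in an adjacent row, so it is a function of $\Phi^\pm_n$. If $\Phi$ is proportional to $(x-e_1)(y-e_2)$, then $\chi_{n,m}/(x-e_1)+\chi_{n+1,m}/(y-e_2)$ is a function of this product. For quadratic $\chi$, both terms must then be constant.

In case (D) this holds with $e_1=1$ and with $e_1=-1$, so $\chi=0$. In case (V) it gives $\chi_{n,m}=a_{n,m}x_m$. The additive equations show that $a_{n,m}$ does not depend on $n$, and the multiplicative ones that it does not depend on $m$. Substitution into the derivative of \eqref{chain} gives $\dot\lambda_m$. \qed

\paragraph{Proof of Theorem \ref{symm}.}
Let $\psi$ be a symmetry, and let $\hat f_l$ be given by Lemma \ref{lemblock}(a). Define $f_l$ as the sum of the principal parts of $\hat f_l/q$ at the poles of $\hat f_l$. Since $q(\lambda_j)\ne0$, this sequence is admissible and $qf_l-\hat f_l$ is a polynomial. By Lemmas \ref{lemflow} and \ref{lemblock}(b), $\chi=\psi-\psi^f$ is an extended symmetry with $\dot\lambda_m=-c_mq(\lambda_m)$, and all its blocks $J_l$ vanish. Lemma \ref{lemtri} gives $\chi=ax_m$ and $c_m=c-a\lambda_m$. The blocks determine the $f_l$, and then $a$ and $c$ are determined too. \qed

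\subsection{Periodic and aperiodic coefficients}

\begin{Corollary}\label{corP}
For every $k\ge1$, a nondegenerate symmetry of order $k$ exists if and only if $\lambda_{m+k}=\lambda_m$ for all $m$. For the dressing chain \eqref{dress} with $\delta_m\ne0$, the condition is $\delta_{m+k}^2=\delta_m^2$.
\end{Corollary}

\paragraph{Proof.}
The entry $\partial\psi_{n,m}/\partial x_{m+k}$ represents the map $I_{m+k}/I_{m+k+1}\to I_m/I_{m+1}$ induced by $J_{m+1}$. It commutes with the multiplication by $\lambda$, which acts on these two lines as $\lambda_{m+k}$ and $\lambda_m$. This proves necessity.

If $\lambda_m$ is $k$-periodic, then $\pi_m=\pi$ does not depend on $m$, and we take $f_m=1/\pi$, $a=c=0$. The block $J_{m+1}$ sends $\Pi_{m+k}$ to $q\Pi_m\notin I_{m+1}$, so $\psi^f_m$ depends on $x_{m+k}$. The reflection $m\to-m$ interchanges $r^+$ and $r^-$ and changes only the sign of $\psi^f$. So $\psi^f_m$ depends on $x_{m-k}$ as well. \qed

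Call a value $\mu$ of the sequence $\lambda_m$ \emph{$k$-rare} if the set $\{m:\lambda_m\ne\mu\}$ has at least two maximal runs of consecutive integers of length $\ge k$. Infinite runs are included. Let $e_k\le\infty$ be the number of $k$-rare values, and put
\[
\Delta_k=\sum_\mu\ \min_m\ \#\{j:\ m\le j<m+k,\ \lambda_j=\mu\}.
\]

\begin{Corollary}\label{corDim}
The space of symmetries \eqref{msym} has dimension $\Delta_k+\max(2-e_k,0)$ in case {\rm(V)} and $\Delta_k+\max(1-e_k,0)$ in case {\rm(D)}.
\end{Corollary}

\paragraph{Proof.}
If $a=c=0$, then $f_m=f$, and the denominator of $f$ divides all the $\pi_m$. Their greatest common divisor has degree $\Delta_k$.

It remains to find the possible pairs $(a,c)$. By \eqref{jump}, the residue of $f_m$ at $\mu$ jumps by $c-a\mu$ at each occurrence of $\mu$ and is constant between occurrences. By the definition of $\F_m$, it vanishes along every run of length $\ge k$. Two such runs force $c=a\mu$. If there is at most one such run, the initial value of the residue can be chosen to meet this condition. Simple poles with these residues then solve \eqref{jump}. So the only restrictions are $c=a\mu$ for all $k$-rare $\mu$. \qed

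We give three examples.

\emph{1. Geometric coefficients.} Take $\delta_m^2=\beta^m$ in \eqref{dress}. If $\beta$ is not a root of unity, there is no nonzero symmetry \eqref{msym} of any order. If $\beta$ is a primitive $N$th root of unity, the dimension is $0$ for $k<N$ and $N\lfloor k/N\rfloor+1$ for $k\ge N$. So the orders which occur are exactly $N,2N,3N,\dots$ That $N$ is the least order was shown in \cite{gy19} for $N\le3$.

\emph{2. Aperiodic coefficients.} If one value $\mu$ recurs with bounded gaps along the whole of $\mathbb Z$, the functions $f=(\lambda-\mu)^{-j}$, $j\ge1$, give infinitely many independent symmetries. For instance, let $\lambda_m=\mu$ for even $m$ and let $\lambda_m$ be arbitrary for odd $m$. Put
\[
U_m=(x_{m+1}-x_m)(x_m-x_{m-1})+(\mu-\lambda_m)\,p(x_m)/q(\lambda_m).
\]
The flow with $j=1$ is
\[
\frac{dx_m}{dt_2}=p(x_m)\cdot\begin{cases}\dfrac{x_{m+1}-x_{m-1}}{U_m},&m\text{ odd},\\[3mm]
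\dfrac{x_{m+2}-x_{m+1}}{U_{m+1}}+\dfrac{x_{m-1}-x_{m-2}}{U_{m-1}},&m\text{ even}.\end{cases}
\]
Conversely, if no value recurs in this way, then $\Delta_k=0$ for all $k$, and there are at most two independent symmetries.

\emph{3. A step.} Let $\lambda_m$ take one value for $m\le0$ and another for $m>0$. Then $f_m=(m-1)/(\lambda-\lambda_m)$ gives the symmetry
\[
\frac{dx_m}{dt_2}=p(x_m)\Bigl(\frac m{x_{m+1}-x_m}+\frac{m-1}{x_m-x_{m-1}}\Bigr).
\]
Its right side is nonzero for every $m$, which is all that \cite{gy} asks of a nondegenerate symmetry. So the necessary conditions $\delta_m^2=\mathrm{const}$ and $k_m\equiv0$ stated there require the stronger notion of nondegeneracy used in \cite{ghy} and here.

\section{Conclusions}

Theorem \ref{list} completes the classification of quad-equations compatible with the nonlinear lattices \eqref{nsym}, \eqref{intP}. Every step $m\to m+1$ of such an equation has type I, II or III, whether or not the equation is polylinear and however the lattice depends on $m$.

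For the families \eqref{chain}, Corollary \ref{corD} decides Darboux integrability with no bound on the order of the integrals. For the discrete dressing chain and its Volterra counterpart, Theorem \ref{symm} gives all symmetries in the $m$-direction. Periodicity of the coefficients is equivalent to the existence of a nondegenerate symmetry. The existence of infinitely many symmetries is equivalent to a weaker condition, the recurrence of one value with bounded gaps.

We have not classified the symmetries \eqref{msym} for the remaining chains built from steps of types I--III. The analogous predictions of \cite{ghy} for the semidiscrete dressing chain and the Adler--Bobenko--Suris equations are also not treated here.

\end{document}
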